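\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\FD}{D_{\mathbb F}}
\newcommand{\tO}{\tilde O}
\newcommand{\cuts}{\operatorname{cuts}}

\title{Data Structures for Approximate Fr\'echet Distance\\
between Subcurves of Arbitrary Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A curve with $n$ vertices has $\Theta(n^2)$ subcurves. Known data structures that compare two of them under the Fr\'echet distance use about quadratic space or have polynomial query time. We show that, for the discrete Fr\'echet distance, both costs can be avoided at the price of a constant approximation factor, with no realistic input assumption.

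Let $P$ be any curve in any metric space, let $\Phi$ be its spread, and let $1\le k\le\log n$. We store $P$ in $\tO(n^{1+1/k}\log\Phi)$ space, so that the discrete Fr\'echet distance between any two subcurves can be approximated within a factor $O(k^4)$ in $O(k\log\log\Phi)$ time, whatever their lengths. For a fixed distance threshold, queries take $O(k)$ time and the dependence on $\Phi$ disappears. This is a tradeoff of the kind that Thorup and Zwick obtained for $n$ points, extended to all subcurves through those points. In general metrics, the factor must be $\Omega(k)$ even for single vertices.

Our main tool compresses a large family of Fr\'echet matchings by writing their pieces as short compositions of a few stored matchings. We also obtain similarity-preserving fingerprints for subcurves, and an output-sensitive search for the approximate occurrences of a subcurve.
\end{abstract}

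\section{Introduction}

The Fr\'echet distance compares two curves while respecting the order of their points. Two agents traverse one curve each, never moving backwards, and try to keep their largest separation small. In the discrete version they jump from vertex to vertex. In trajectory analysis, the objects to be compared are often parts of longer recordings: two laps of a race, two stages of a migration, or two passes through a district. We study how to store the recordings so that any two parts can be compared quickly.

The classical algorithms take roughly quadratic time~\cite{AG95,EM94}, and the best exact algorithms save only logarithmic factors~\cite{CH26}. A strongly subquadratic algorithm with ratio below $3$ would give one for Orthogonal Vectors~\cite{Bri14,BOS19}. Cheng, Huang and Zhang~\cite{CHZ25} found the first constant approximation in strongly subquadratic time. Van der Horst and Ophelders~\cite{HO26} lowered the ratio to $3+\eps$, and Huang, Wang and Zhang~\cite{HWZ26} obtained a constant ratio in near-linear time. To compare two curves in less time than it takes to read them, one needs preprocessing.

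\subparagraph{Realistic curves.}
Driemel, Har-Peled and Wenk~\cite{DHW12} call a curve \emph{$c$-packed} if its length inside each ball is at most $c$ times the radius. Our starting point is the data structure of van der Hoog, Rotenberg and Wong~\cite{HRW22}. It stores a $c$-packed curve $P$ in a geodesic metric space using linear space. It $(1+\eps)$-approximates the discrete Fr\'echet distance from a subcurve of $P$ to an $m$-vertex curve in $\tO(cm/\eps)$ time, if distances can be evaluated in constant time. A query takes time linear in $m$ even if the second curve is also a part of $P$, although in that case the query consists of just four integers.

\subparagraph{Data structures for subcurves.}
For arbitrary curves in $\mathbb R^d$, Driemel and Har-Peled~\cite{DH13} approximate the continuous distance between a subcurve and an $m$-vertex query within a constant factor in $\tO(m^2)$ time. Filtser~\cite{Fil18} treats the discrete distance. More accurate structures restrict the query to a segment~\cite{BHOSSS22}, or use space exponential in $m$~\cite{FF21}.

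Two long subcurves can be compared quickly if quadratic space is available. For a fixed threshold, the free space of $P$ against itself is a planar digraph with $O(n^2)$ vertices. The reachability oracle of Holm, Rotenberg and Thorup~\cite{HRT15} then answers queries exactly in constant time. To our knowledge, no previous structure combines strongly subquadratic space, polylogarithmic query time and a constant ratio, even in the plane.

\subparagraph{Points and strings.}
Two special cases indicate what to hope for. If both subcurves are single vertices, we are asking for a distance oracle. Thorup and Zwick~\cite{TZ05} achieve ratio $2k-1$ with $O(kn^{1+1/k})$ space and $O(k)$ query time. If the threshold is zero, we are testing two substrings for equality after removing repetitions. The naming technique of Karp, Miller and Rosenberg~\cite{KMR72} does this in constant time and near-linear space.

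Neither method extends directly. A distance oracle on all subcurves has more than quadratic size. String methods cut both substrings at the same offsets, whereas in a Fr\'echet matching the corresponding cut points are unknown.

\subparagraph{Contributions.}
We give a common generalization of the two cases; see Table~\ref{tab:results}. It has four parts.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
Setting or method & Space & Query time & Ratio & Ref.\\ \hline
No preprocessing & $O(n)$ & near-linear in $m$ & $O(1)$ & \cite{HWZ26}\\
$\mathbb R^d$, continuous distance & $\tO(n)$ & $\tO(m^2)$ & $O(1)$ & \cite{DH13}\\
$c$-packed, geodesic metric & $O(n)$ & $\tO(cm/\eps)$ & $1+\eps$ & \cite{HRW22}\\
Any curve, any metric & $O(n^2\log\Phi)$ & $O(\log\log\Phi)$ & $2$ & via \cite{HRT15}\\ \hline
Any curve, any metric & $\tO(n^{1+1/k}\log\Phi)$ & $O(k\log\log\Phi)$ & $O(k^4)$ & Thm.~\ref{thm:value}\\ \hline
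\end{tabular}
\caption{Comparing two subcurves, each with at most $m$ vertices, of a curve with $n$ vertices and spread $\Phi$.}
\label{tab:results}
\end{table}

\emph{(1) A simplification without long runs.}
In~\cite{HRW22}, curves are simplified according to arc length. We replace arc length by a multiscale length that every cheap matching approximately preserves. After simplifying, such a matching pairs each vertex with few others.

\emph{(2) Compression of matchings.}
We store almost linearly many matchings, each of up to linear length, in almost linear total space. Their pieces are replaced by short compositions of matchings from a small library. The triangle inequality has been used before to let one subcurve stand in for another~\cite{CHZ25,HO26}. Here we use it to build a greedy spanner~\cite{ADDJS93} on the subcurves, in which one stored matching supplies quadratically many edges.

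\emph{(3) A data structure for arbitrary curves.}
We use the compressed matchings to move both query subcurves to nearby subcurves with a common first vertex. Such subcurves are easier to compare.

\emph{(4) Extensions.}
The same structure gives fingerprints and a search for similar subcurves.

Our results concern the discrete distance and a static curve. Preprocessing takes slightly more than quadratic time, so we do not obtain a faster algorithm for a single pair of curves.

\section{Preliminaries}

Let $P=(p_1,\dots,p_n)$, with $n\ge2$, be a sequence of points in a metric space with distance $d$. For $i\le j$, we write $P[i,j]=(p_i,\dots,p_j)$. A collection of curves is handled by concatenating them. The \emph{spread} $\Phi\ge4$ is an upper bound on the ratio between the largest and the smallest nonzero distance among the vertices.

We use a word RAM with words of $\Omega(\log n)$ bits. During preprocessing, distances can be evaluated, scaled and compared in constant time. Queries never evaluate $d$. The notation $\tO$ hides factors polylogarithmic in $n$. We use static dictionaries with constant query time~\cite{FKS84}, and fusion trees~\cite{FW93}, which find a successor among $O(\log n)$ integers in constant time.

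\subparagraph{Walks and the discrete Fr\'echet distance.}
A \emph{walk} is a sequence of lattice points with steps in $\{(1,0),(0,1),(1,1)\}$. The point $(i,a)$ lies in \emph{column} $i$ and \emph{row} $a$. A \emph{$\rho$-walk} in $P\times Q$ is a walk all of whose points $(i,a)$ satisfy $d(p_i,q_a)\le\rho$. The distance $\FD(P[i,j],Q[a,b])$ is the least $\rho$ for which a $\rho$-walk leads from $(i,a)$ to $(j,b)$. It is symmetric and satisfies the triangle inequality~\cite{EM94}. Joining two walks shows that, for $i\le u\le j$ and $a\le v\le b$,
\begin{equation}\label{eq:join}
\FD(P[i,j],Q[a,b])\le\max\{\FD(P[i,u],Q[a,v]),\ \FD(P[u,j],Q[v,b])\}.
\end{equation}

\subparagraph{Queries.}
A query consists of indices $i\le j$ and $a\le b$. Write $D=\FD(P[i,j],P[a,b])$. For an approximation factor $\alpha$, we consider two types.
\begin{itemize}
\item \textbf{Decision$(i,j,a,b)$}, for a threshold $r$ fixed during preprocessing, answers \emph{far} or \emph{close}. The answer \emph{far} implies $D>r$, and \emph{close} implies $D\le\alpha r$.
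\item \textbf{Value$(i,j,a,b)$} returns a number in $[D,\alpha D]$.
\end{itemize}

\subparagraph{Parameters.}
Throughout, $k$ is an integer with $1\le k\le\log_2 n$, and
\[
h=5k,\qquad K=\lceil n^{1/h}\rceil .
\]
Thus $K\ge2$, $K^h\ge n$ and $K^5=O(n^{1/k})$.

\subsection{Results}

Randomization affects only the preprocessing time. All answers are correct, and all bounds on space and query time hold in the worst case. Section~\ref{sec:compress} proves the compression theorem.

\begin{theorem}\label{thm:compress}
Let $\rho\ge0$, and let $\Pi$ be a family of $M\le n^{O(1)}$ $\rho$-walks in $P\times P$. In $\tO(n^2+MnK^4)$ expected time we can build a structure of size $\tO(MK+nK^4)$ that answers the following query in $O(h)$ time. Given a walk $\pi\in\Pi$ starting at $(i,a)$ and a column $j$ visited by $\pi$, the query $\mathrm{Follow}(\pi,j)$ returns an index $b\ge a$ with
\[
\FD(P[i,j],P[a,b])\le10h^2\rho .
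\]
\end{theorem}

The point $(j,b)$ need not lie on $\pi$. This freedom is what allows different walks to share storage. In Section~\ref{sec:frechet} we derive our main results.

\begin{theorem}\label{thm:decision}
Let $P$ be any curve with $n$ vertices in any metric space, and let $r\ge0$. We can store $P$ using $\tO(n^{1+1/k})$ space and $\tO(n^{2+1/k})$ expected preprocessing time, and answer Decision queries with factor $O(k^4)$ in $O(k)$ time.
\end{theorem}

\begin{theorem}\label{thm:value}
Let $P$ be any curve with $n$ vertices and spread $\Phi$ in any metric space. We can store $P$ using $\tO(n^{1+1/k}\log\Phi)$ space and $\tO(n^{2+1/k}\log\Phi)$ expected preprocessing time, and answer Value queries with factor $O(k^4)$ in $O(k\log\log\Phi)$ time.
\end{theorem}

Any such structure that does not evaluate $d$ at query time is also a distance oracle for the $n$ vertices. By the girth argument in~\cite{TZ05}, a constant factor $\alpha$ then requires $n^{1+\Omega(1/\alpha)}$ bits for some metrics of polynomial spread. For constant $k$, the factor in Theorem~\ref{thm:value} must therefore be $\Omega(k)$. We leave the gap between $k$ and $k^4$ open.

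\subsection{Corollaries}

The two ends of the tradeoff are as follows.

\begin{corollary}
Suppose that $\Phi\le n^{O(1)}$.
\begin{itemize}
\item For every fixed $\eps\in(0,1)$, space $O(n^{1+\eps})$ suffices to answer Value queries with factor $O(\eps^{-4})$ in $O(\eps^{-1}\log\log n)$ time.
\item Space $n\log^{O(1)}n$ suffices to answer Value queries with factor $O(\log^4n)$ in $O(\log n\log\log n)$ time.
\end{itemize}
\end{corollary}

Section~\ref{sec:extensions} proves the next two statements, within the space and preprocessing bounds of Theorem~\ref{thm:decision}.

\begin{corollary}\label{cor:fingerprints}
Given $i\le j$, we can compute in $\tO(n^{1/k})$ time a \emph{fingerprint} of $P[i,j]$, which is a set of $\tO(n^{1/k})$ pairs of indices. Subcurves at distance at most $r$ have intersecting fingerprints. Subcurves with intersecting fingerprints are at distance $O(k^4)\,r$.
\end{corollary}

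\begin{corollary}\label{cor:search}
Given $i\le j$, we can report a set $A$ of indices in $O(k(1+|A|))$ time. It contains the first index of every subcurve within distance $r$ of $P[i,j]$. Each of its elements is the first index of a subcurve within distance $O(k^3)\,r$ of $P[i,j]$.
\end{corollary}

\section{A simplification without long runs}\label{sec:simplify}

A walk may stay in one row or column for a long time. We first remove this behavior from all $\rho$-walks at once. Given a nondecreasing surjection $\varphi\colon[n]\to[N]$, the \emph{projection} of a walk is obtained by applying $\varphi$ to both coordinates and deleting repeated points. It is again a walk.

\begin{lemma}\label{lem:simplify}
For any $\rho\ge0$, we can compute in $O(hn^2)$ time a curve $X=(x_1,\dots,x_N)$ and a nondecreasing surjection $\varphi\colon[n]\to[N]$ such that:
\begin{enumerate}
\item[(a)] $\FD(P[i,j],X[\varphi(i),\varphi(j)])\le2h\rho$ for all $i\le j$;
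\item[(b)] the projection of every $\rho$-walk in $P\times P$ is a $(4h+1)\rho$-walk in $X\times X$ with at most $K+4$ points in each row and each column.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t=1,\dots,h$, partition $P$ greedily from left to right into maximal subcurves of diameter at most $2t\rho$. For $t=0$, partition it into single vertices. An edge $p_ip_{i+1}$ between two parts is a \emph{$t$-cut}. Let $\cuts_t(i,j)$ count the $t$-cuts among the edges of $P[i,j]$, and define the additive length
\[
\mu(i,j)=\sum_{t=0}^hK^{t-h}\cuts_t(i,j).
\]

Suppose that a $\rho$-walk leads from $(i,a)$ to $(j,b)$. We claim that, for $t<h$,
\begin{equation}\label{eq:cuts}
\cuts_{t+1}(a,b)\le\cuts_t(i,j)+1 .
\end{equation}
Put $m=\cuts_t(i,j)$. The $t$-cuts split $P[i,j]$ into $m+1$ parts. Assign each vertex of $P[a,b]$ to the part containing its first partner on the walk. This splits $P[a,b]$, at no more than $m$ edges, into subcurves of diameter at most $2(t+1)\rho$. Let the $(t+1)$-cuts in $P[a,b]$ end at the indices $c_1<\dots<c_q$. By the greedy rule, each $P[c_\ell,c_{\ell+1}]$ has diameter greater than $2(t+1)\rho$, so it contains a splitting edge. These $q-1$ subcurves are edge-disjoint. Hence $q-1\le m$, which proves~\eqref{eq:cuts}.

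We have $K^{-h}\cuts_0(a,b)\le1$ and $\sum_{t=1}^hK^{t-h}\le2$. Summing~\eqref{eq:cuts} with weights $K^{t+1-h}$ therefore gives
\begin{equation}\label{eq:mu}
\mu(a,b)\le K\mu(i,j)+3 .
\end{equation}

Group the indices $i$ into \emph{cells} according to the value $\lfloor\mu(1,i)\rfloor$, and number the nonempty cells from left to right. Let $\varphi(i)$ be the number of the cell of $i$, and let $x_u$ be the first vertex of cell $u$. A cell has $\mu$-length less than $1$, so it contains no $h$-cut and has diameter at most $2h\rho$. Thus $d(p_i,x_{\varphi(i)})\le2h\rho$ for all $i$. This gives (a) and the distance bound in (b).

Now let $(u,v)$ and $(u,v')$, with $v<v'$, lie on a projected $\rho$-walk. They come from points $(i,a)$ and $(j,b)$ with $i\le j$ in the same cell. By~\eqref{eq:mu}, $\mu(a,b)<K+3$. Hence
\[
v'-v\le\lfloor\mu(1,b)\rfloor-\lfloor\mu(1,a)\rfloor\le K+3 .
\]
The argument for rows is symmetric. Each greedy partition takes $O(n^2)$ time.
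\end{proof}

\section{Compressing walks}\label{sec:compress}

We cut every walk into a few blocks. If a block can be imitated by composing walks that are already stored, we record only the composition. Otherwise we store it, along with some context on both sides. A counting argument shows that the second case is rare.

\subsection{A counting lemma}

The next lemma concerns the parallel greedy graphs of Haeupler, Hershkowitz and Tan~\cite{HHT23}. Its proof by counting increasing paths is due to Bodwin, Haeupler, Hershkowitz and Tan~\cite{BHHT25}, and uses the classical bound on increasing trails~\cite{GK73}. We include it for completeness.

\begin{lemma}\label{lem:greedy}
Let $H$ be a graph on $V$ vertices whose edge set $E$ is a disjoint union of matchings $E_1,E_2,\dots$. Suppose that, for every $\ell$, no edge of $E_\ell$ has its endpoints joined by a path of at most $2h-1$ edges from $E_1\cup\dots\cup E_{\ell-1}$. Then $|E|\le hV(2V)^{1/h}$.
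\end{lemma}

\begin{proof}
A \emph{trail} is a traversal of $h$ consecutive edges whose matchings have strictly increasing indices.

First, there are at most $V^2$ trails. Suppose that two distinct trails have the same start and the same end, and delete their common final edges. They now end with different edges at the same vertex, so these edges belong to different matchings. Let $e$ be the later one. All other remaining edges are earlier than $e$. There are at most $2h-1$ of them, and they connect the endpoints of $e$. This is a contradiction.

Second, every subgraph with at least $hV/2$ edges contains a trail. Place a token on each of the $V$ vertices. Process the matchings in order, swapping the tokens at the ends of each edge of the subgraph. The tokens make at least $hV$ moves in total, so one of them makes at least $h$. By repeatedly deleting an edge of a trail, we see that a subgraph with $m$ edges contains at least $m-hV/2$ trails.

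We may assume $|E|>hV$. Keep each edge independently with probability $q=hV/|E|$. The expected number of surviving trails is at most $q^hV^2$ and at least $hV/2\ge V/2$. Thus $1/q\le(2V)^{1/h}$.
\end{proof}

\subsection{A data structure for Follow queries}

\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Apply Lemma~\ref{lem:simplify} and project all walks of $\Pi$. Put $\delta=(4h+1)\rho$, and let $\Lambda=O(K)$ be the least power of two that is at least $K+4$. The projections are $\delta$-walks in $X\times X$. On any of them, two points that are at least $\Lambda$ steps apart differ in both coordinates.

\subparagraph{Blocks.}
Consider a projected walk with $m\le2n$ points. We partition its points from left to right. Suppose that $q$ points have been processed. If there is a power of two $L\ge\Lambda$ with $L\le q$ and $2L\le m-q$, we take the largest such $L$, and the next $L$ points form a \emph{block}. Otherwise the next point is a \emph{singleton}.

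A singleton requires $q<\Lambda$ or $m-q<2\Lambda$, so there are at most $3\Lambda$ of them. For a block, maximality gives $L>q/2$ or $L>(m-q)/4$. It therefore increases $q$, or decreases $m-q$, by a constant factor. So there are $O(\log n)$ blocks.

The \emph{window} of a block consists of the $L$ points before it, the block itself, and the $L$ points after it. Every $\Lambda$-th point of the first third of the window is an \emph{anchor}, and every $\Lambda$-th point of the last third is a \emph{terminal}. There are $L/\Lambda$ of each.

\subparagraph{Routes.}
We treat each block size $L$ separately, and maintain for it a \emph{library} of windows, initially empty. A window is always inserted together with its transpose, which is also a $\delta$-walk. For each library walk $\omega$, an array stores the lowest row $\omega(t)$ that it visits in each of its columns $t$.

A \emph{route} from $u$ to $v$ consists of indices $u=u_0,u_1,\dots,u_g=v$, with $0\le g\le2h-1$, and library walks $\omega_1,\dots,\omega_g$, such that $(u_{\ell-1},u_\ell)$ lies on $\omega_\ell$. For $t\ge u$, set
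\[
t_0=t,\qquad t_\ell=\max\{u_\ell,\ \omega_\ell(t_{\ell-1})\}.
\]
The route \emph{carries} $t$ if all these values are defined, that is, if no $t_{\ell-1}$ exceeds the last column of $\omega_\ell$. Each step is monotone in $t$. So a route that carries $t$ carries every index in $[u,t]$.

If the route carries $t$, then $(t_{\ell-1},t_\ell)$ is a point of $\omega_\ell$ that does not precede $(u_{\ell-1},u_\ell)$. Indeed, the two points are equal if $t_{\ell-1}=u_{\ell-1}$, and otherwise $\omega_\ell(t_{\ell-1})\ge u_\ell$. Hence $\FD(X[u_{\ell-1},t_{\ell-1}],X[u_\ell,t_\ell])\le\delta$. The triangle inequality gives
\begin{equation}\label{eq:route}
\FD(X[u,t],X[v,t_g])\le(2h-1)\delta .
\end{equation}

\subparagraph{Construction.}
We process the blocks of size $L$, from all walks, in any order. Let $e$ be the last column of the current block. Its anchor $(u,v)$ is \emph{served} if some route from $u$ to $v$ in the current library carries $e$.
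\begin{enumerate}
\item Test $\Theta(\log n)$ anchors, chosen independently and uniformly at random.
\item If one of them is served, record it and its route for this block.
\item Otherwise, insert the window into the library. Record any anchor, with the one-step route given by this window.
\end{enumerate}
For each walk, we also store its singletons in a dictionary keyed by column, and the last columns of its blocks in a fusion tree. Finally, we store $\varphi$ and the last index of each cell.

\subparagraph{Queries and correctness.}
Let $\pi$ start at $(i,a)$ and visit column $j$. Put $t=\varphi(j)$. If the projection of $\pi$ has a singleton in column $t$, let $t'$ be its row. Otherwise, take the first block whose last column $e$ is at least $t$. This block has a point in column $t$, so its recorded anchor $(u,v)$ satisfies $u\le t\le e$. Its route thus carries $t$, and we let $t'=t_g$. In both cases,
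\[
\FD(X[\varphi(i),t],X[\varphi(a),t'])\le(2h-1)\delta .
\]
For a singleton this follows from the walk itself. For a block, follow the walk up to the anchor and apply~\eqref{eq:join} and~\eqref{eq:route}.

We return the last index $b$ of cell $t'$. Since $t'\ge\varphi(a)$, we have $b\ge a$. By Lemma~\ref{lem:simplify}(a),
\[
\FD(P[i,j],P[a,b])\le4h\rho+(2h-1)(4h+1)\rho\le10h^2\rho .
\]
The query takes $O(h)$ time.

\subparagraph{Space.}
If more than half of the anchors of a block are served, then each sample finds one with probability greater than $1/2$. There are $n^{O(1)}$ blocks in total. So, with probability at least $1/2$, every inserted window has at least half of its anchors unserved just before its insertion. Assume that this event holds.

For the analysis, we define a bipartite graph $H$. Each side has one vertex for every interval of $[N]$ with at most $3L$ elements. Since $3L\le2n$, the number of vertices is $V\le6nL\le4n^2$. When a window is inserted, we add an edge for each of its unserved anchors $(u,v)$ and each of its terminals $(u',v')$. This edge joins $[u,u']$ on the left to $[v,v']$ on the right. Distinct anchors differ in both coordinates, and so do distinct terminals. The new edges thus form a matching, of size at least $L^2/(2\Lambda^2)$.

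We check the hypothesis of Lemma~\ref{lem:greedy}. Suppose that earlier edges form a path
\[
[u,u']=[u_0,e_0],\ [u_1,e_1],\ \dots,\ [u_g,e_g]=[v,v']
\]
with $g\le2h-1$. Its $\ell$-th edge gives a library walk $\omega_\ell$, either a window or a transpose, that contains $(u_{\ell-1},u_\ell)$ and $(e_{\ell-1},e_\ell)$. These walks form a route from $u$ to $v$. Start it with the last column $t_0=e$ of the block, which satisfies $e\le u'=e_0$. If $t_{\ell-1}\le e_{\ell-1}$, then $t_\ell$ is defined, and
\[
t_\ell\le\max\{u_\ell,\omega_\ell(e_{\ell-1})\}\le e_\ell .
\]
By induction, the route carries $e$. So $(u,v)$ was served, a contradiction.

Lemma~\ref{lem:greedy} now shows that $H$ has $O(hnLK^2)$ edges. The library therefore has $O(hnK^2\Lambda^2/L)$ windows, each with $3L$ points, and its size is $O(hnK^4)$. If a library ever exceeds this bound, we restart the construction. The expected number of restarts is $O(1)$.

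There are $O(\log n)$ libraries. Each walk needs $O(\Lambda+h\log n)$ further words. The total space is $\tO(MK+nK^4)$.

\subparagraph{Running time.}
To test an anchor $(u,v)$, we consider the routes from $u$ that carry $e$. For $g=0,\dots,2h-1$ and each index $w$, we compute the least value $t_g$ among those routes that reach $w$ in $g$ steps. By monotonicity, only this least value is needed for the next step. One step is a scan over all points of the library. A test thus takes $\tO(nK^4)$ time, and there are $\tO(M)$ tests.
\end{proof}

\section{Finding a common center}\label{sec:meet}

Similar subcurves have similar sets of approximate occurrences. In this section we show how to find a common element of two such sets. We combine ball growing~\cite{AP90} with random ranks, as in Cohen's least-element lists~\cite{Coh97} and the bunches of Thorup and Zwick~\cite{TZ05}. The important point is that one small sample serves an entire chain of nested sets.

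Let $f_0\le f_1\le\dots\le f_{2h}$ be functions from $[n]^2$ to $\{0,\dots,n\}$. For $x,t\in[n]$, put
\[
S_s(x,t)=\{c\in[n]:f_s(x,c)\ge t\}.
\]
We call $(x,t)$ and $(y,t')$ \emph{interleaved} if $S_0(x,t)\ne\emptyset$ and
\[
S_s(x,t)\subseteq S_{s+1}(y,t')\subseteq S_{s+2}(x,t)\qquad\text{for all }0\le s\le2h-2 .
\]

\begin{lemma}\label{lem:meet}
Given the tables $f_s$, we can compute in $\tO(n^2)$ expected time sets $B_s(x)\subseteq[n]$, each of size $\tO(K)$, and a structure of size $\tO(nK)$ with the following properties.
\begin{enumerate}
\item[(a)] Every nonempty $S_s(x,t)$ has a designated \emph{pivot} in $S_s(x,t)\cap B_s(x)$, which can be found in $O(1)$ time.
\item[(b)] The query $\mathrm{Meet}(x,t;y,t')$ takes $O(h)$ time. It either fails, or returns some $s\le2h-2$ and the pivot $c$ of $S_s(x,t)$, such that $c\in S_{s+1}(y,t')\cap B_{s+1}(y)$. It does not fail if $(x,t)$ and $(y,t')$ are interleaved.
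\end{enumerate}
\end{lemma}

\begin{proof}
Rank $[n]$ by a uniformly random permutation, and put $\kappa=\lceil K\ln(8hn^2)\rceil$. The pivot of a set is its element of lowest rank.

Fix $s$ and $x$. List $[n]$ as $c_1,\dots,c_n$ by nonincreasing $f_s(x,\cdot)$, breaking ties by index. Every set $S_s(x,t)$ is a prefix of this list. We put $c_\ell$ in $B_s(x)$ if it is among the $\kappa$ lowest-ranked elements of $c_1,\dots,c_\ell$. We call it a \emph{record} if it is the lowest. Then $B_s(x)$ contains the $\kappa$ lowest-ranked elements of every prefix, and every pivot is a record.

We require two properties of the ranking.
\begin{enumerate}
\item[(R1)] For all $s$ and $x$, there are $O(\log n)$ records, and $|B_s(x)|=O(\kappa\log n)$.
\item[(R2)] Whenever $S_s(x,t)\ne\emptyset$ and $|S_{s+2}(x,t)|\le K|S_s(x,t)|$, the pivot of $S_s(x,t)$ is among the $\kappa$ lowest-ranked elements of $S_{s+2}(x,t)$.
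\end{enumerate}
The rank of $c_\ell$ relative to $c_1,\dots,c_\ell$ is uniform, and these relative ranks are independent. So $c_\ell$ is a record with probability $1/\ell$, and lies in $B_s(x)$ with probability at most $\kappa/\ell$. By Chernoff's bound and a union bound, (R1) holds with probability at least $3/4$.

There are at most $2hn^2$ instances of (R2). One of them fails only if the $\kappa$ lowest-ranked elements of $S_{s+2}(x,t)$ all miss its subset $S_s(x,t)$. This has probability at most $(1-1/K)^\kappa\le1/(8hn^2)$. Hence both properties hold with probability at least $1/2$. We check them in $\tO(n^2)$ time: for each $s$ and $x$, we decrease $t$ while keeping the sets in search trees ordered by rank. We draw rankings until both hold.

We store each $B_s(x)$, with the values $f_s(x,\cdot)$, in a dictionary. We store the values of the records in a fusion tree. The pivot of $S_s(x,t)$ is the last record with value at least $t$, which gives (a). Meet tries every $s\le2h-2$, and tests the condition in (b) with one dictionary lookup.

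Suppose that the two pairs are interleaved. The sizes of $S_0(x,t),S_2(x,t),\dots,S_{2h}(x,t)$ lie between $1$ and $n\le K^h$. So some $s\le2h-2$ satisfies $|S_{s+2}(x,t)|\le K|S_s(x,t)|$. By (R2), the pivot $c$ of $S_s(x,t)$ is among the $\kappa$ lowest-ranked elements of $S_{s+2}(x,t)$. It belongs to the subset $S_{s+1}(y,t')$, so it is also among the $\kappa$ lowest-ranked elements there. Thus $c\in B_{s+1}(y)$, and Meet succeeds.
\end{proof}

\section{Approximate discrete Fr\'echet distance between subcurves}\label{sec:frechet}

We apply Lemma~\ref{lem:meet} twice. One application compares subcurves with the same first vertex. The other, together with Theorem~\ref{thm:compress}, reduces every query to that case.

\subsection{Subcurves with a common first vertex}

\begin{lemma}\label{lem:common}
For any $r'\ge0$, we can build in $\tO(n^2)$ expected time a structure of size $\tO(nK)$ that, given indices $c\le e_1,e_2$, concludes in $O(h)$ time either
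\[
\FD(P[c,e_1],P[c,e_2])>r'\qquad\text{or}\qquad\FD(P[c,e_1],P[c,e_2])\le(4h-3)r' .
\]
\end{lemma}

\begin{proof}
For $0\le s\le2h$, let $f'_s(e,w)$ be the largest $c$ such that an $sr'$-walk leads from $(c,c)$ to $(e,w)$, or $0$ if there is none. Then $f'_s(e,e)=e$. For $e\ne w$, the value is $0$ if $d(p_e,p_w)>sr'$, and otherwise it is the maximum over the predecessors of $(e,w)$. Each table thus takes $O(n^2)$ time. Apply Lemma~\ref{lem:meet} to these tables, and denote the resulting sets by $S'_s$ and $B'_s$.

A walk along the diagonal has cost zero. So any walk from $(c',c')$ with $c'\ge c$ extends backwards to $(c,c)$. It follows that, for $c\le e$,
\[
S'_s(e,c)=\{w\ge c:\FD(P[c,e],P[c,w])\le sr'\},
\]
and in particular $e\in S'_0(e,c)$.

We call $\mathrm{Meet}(e_1,c;e_2,c)$. If the distance is at most $r'$, the pairs are interleaved by the triangle inequality. So failure proves the first conclusion. If Meet returns $(s,w)$, then the two subcurves are within $sr'$ and $(s+1)r'$ of $P[c,w]$, respectively. Since $s\le2h-2$, this proves the second conclusion.
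\end{proof}

\subsection{A data structure for Decision queries}\label{sub:decision}

\begin{proof}[Proof of Theorem~\ref{thm:decision}]
For $0\le s\le2h$, let $f_s(i,c)$ be the last column reached by any $sr$-walk from $(i,c)$, or $0$ if $d(p_i,p_c)>sr$. In the former case, it is the maximum of $i$ and the values at the successors of $(i,c)$. Each table takes $O(n^2)$ time, and a walk attaining a given entry can be traced in $O(n)$ time. Apply Lemma~\ref{lem:meet} to these tables. A walk skips no column, so for $i\le j$,
\begin{equation}\label{eq:starts}
S_s(i,j)=\{c:\FD(P[i,j],P[c,e])\le sr\text{ for some }e\ge c\},
\end{equation}
and in particular $i\in S_0(i,j)$.

For all $s$, $i$ and $c\in B_s(i)$ with $f_s(i,c)>0$, choose an $sr$-walk $\pi_s(i,c)$ from $(i,c)$ to column $f_s(i,c)$. This gives $M=\tO(nK)$ walks. We store them using Theorem~\ref{thm:compress} with $\rho=2hr$, and keep a pointer to $\pi_s(i,c)$ with the entry $c$ of $B_s(i)$. Put
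\[
\beta=10h^2\rho=20h^3r,\qquad r'=2\beta+r,
\]
and build the structure of Lemma~\ref{lem:common} for $r'$.

\subparagraph{Decision$(i,j,a,b)$:}
\begin{enumerate}
\item Call $\mathrm{Meet}(i,j;a,b)$. If it fails, answer \emph{far}. Otherwise, let $(s,c)$ be its output.
\item Compute $e_1=\mathrm{Follow}(\pi_s(i,c),j)$ and $e_2=\mathrm{Follow}(\pi_{s+1}(a,c),b)$.
\item Apply Lemma~\ref{lem:common} to $c,e_1,e_2$. Answer \emph{far} on its first conclusion and \emph{close} on its second.
\end{enumerate}

\subparagraph{Correctness.}
If Step 2 is reached, then Lemma~\ref{lem:meet} gives $c\in B_s(i)\cap B_{s+1}(a)$, $f_s(i,c)\ge j$ and $f_{s+1}(a,c)\ge b$. So both walks are stored, and they visit the requested columns. By Theorem~\ref{thm:compress},
\begin{equation}\label{eq:moved}
\FD(P[i,j],P[c,e_1])\le\beta,\qquad\FD(P[a,b],P[c,e_2])\le\beta .
\end{equation}

Let $D=\FD(P[i,j],P[a,b])$, and suppose that $D\le r$. By~\eqref{eq:starts} and the triangle inequality, $(i,j)$ and $(a,b)$ are interleaved, so Step 1 succeeds. By~\eqref{eq:moved}, $\FD(P[c,e_1],P[c,e_2])\le r'$. Step 3 therefore answers \emph{close}.

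Conversely, suppose that the answer is \emph{close}. Then~\eqref{eq:moved} and Lemma~\ref{lem:common} give
\[
D\le2\beta+(4h-3)r'\le4hr'\le164h^4r=O(k^4)\,r .
\]

\subparagraph{Space and running time.}
Theorem~\ref{thm:compress} dominates the construction. It uses $\tO(nK^4)$ space and $\tO(n^2K^5)$ expected time, and $K^5=O(n^{1/k})$. The full tables and the explicit walks are discarded afterwards. Each of the three query steps takes $O(h)=O(k)$ time.
\end{proof}

\subsection{A data structure for Value queries}

\begin{proof}[Proof of Theorem~\ref{thm:value}]
If all vertices coincide, every answer is zero. Otherwise, let $d_{\min}$ be the smallest nonzero distance between vertices. We build the structure of Theorem~\ref{thm:decision} for $r_0=0$ and for $r_q=2^{q-1}d_{\min}$, where $1\le q\le\lceil\log_2\Phi\rceil+1$. Let $\alpha=164h^4$ be its factor, and let $D$ be the queried distance.

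If the answer for $r_0$ is \emph{close}, then $D=0$. Otherwise the first threshold answers \emph{far}. The last threshold is at least the diameter of $P$, so it answers \emph{close}. We bisect the range of thresholds, always keeping \emph{far} at the lower end and \emph{close} at the upper end. This does not require the answers to be monotone. After $O(\log\log\Phi)$ decisions, we have an index $q$ with $r_q<D\le\alpha r_{q+1}$.

If $q\ge1$, then $r_{q+1}=2r_q<2D$. If $q=0$, then $D$ is a nonzero distance between two vertices, so $r_1\le D$. In both cases, we return $\alpha r_{q+1}\in[D,2\alpha D]$.
\end{proof}

\section{Fingerprints and subcurve search}\label{sec:extensions}

We keep the notation of Section~\ref{sub:decision} and of the proof of Lemma~\ref{lem:common}.

\begin{proof}[Proof of Corollary~\ref{cor:fingerprints}]
For each $s$ and each $c\in B_s(i)\cap S_s(i,j)$, compute $e=\mathrm{Follow}(\pi_s(i,c),j)$. For each $s'$ and each $w\in B'_{s'}(e)\cap S'_{s'}(e,c)$, put $(c,w)$ in the fingerprint. This takes $\tO(K^2)$ time and produces $\tO(K^2)$ pairs.

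Every such pair satisfies $\FD(P[i,j],P[c,w])\le\beta+2hr'$. So intersecting fingerprints imply distance $O(k^4)\,r$. If two subcurves are within distance $r$, then both Meet calls in their Decision query succeed. The elements $c$ and $w$ returned by these calls form a pair in both fingerprints.
\end{proof}

As a consequence, we can maintain any set of subcurves under insertions and deletions, and answer approximate near-neighbor queries for subcurves of $P$. It suffices to file each member under all pairs of its fingerprint. Every operation takes $\tO(n^{1/k})$ time, and every member takes $\tO(n^{1/k})$ additional space.

\begin{proof}[Proof of Corollary~\ref{cor:search}]
Let $F(c,a)$ be the last column reached by a $(\beta+r)$-walk from $(c,a)$, or $0$ if there is no such walk. For each $s$ and $c$, we store the list $R_s(c)=\{a:c\in B_s(a)\}$ with the values $F(c,a)$, in decreasing order of these values. The lists have total size $\tO(nK)$.

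Given $(i,j)$, we do the following for each $s\le2h-2$. We find the pivot $c$ of $S_s(i,j)$ and compute $e=\mathrm{Follow}(\pi_s(i,c),j)$. We then scan $R_{s+1}(c)$, and report its elements $a$ as long as $F(c,a)\ge e$. Each index is met $O(h)$ times, and we remove duplicates by marking. This gives the time bound.

If $a$ is reported, then some $P[a,b]$ is within $\beta+r$ of $P[c,e]$. It is therefore within $2\beta+r=O(k^3)\,r$ of $P[i,j]$. Conversely, suppose that $\FD(P[i,j],P[a,b])\le r$. By Lemma~\ref{lem:meet}(b), for some $s$ the pivot $c$ lies in $B_{s+1}(a)$, so $a\in R_{s+1}(c)$. Moreover, $\FD(P[c,e],P[a,b])\le\beta+r$, so $F(c,a)\ge e$. Hence $a$ is reported.
\end{proof}

\end{document}
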